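\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{stareq}{$\star$-scale invariance}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}

\title{Star scale invariant random measures are L\'evy multiplicative chaos: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rhodes, Sohier and Vargas proved that a good solution of the continuous star equation with a moment of order $1+\delta$ is a L\'evy multiplicative chaos, up to an independent random factor. We give a short and self-contained proof of their theorem. One elementary $L^1$ inequality takes the place of the moment and mixing estimates on the measure. The proof also needs fewer hypotheses: a first moment is enough, and the weights need not be assumed infinitely divisible or differentiable with respect to the scale.
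\end{abstract}

\section{Introduction}

Mandelbrot \cite{Man} proposed multiplicative cascades as a model for the dissipation of energy in a turbulent flow. A cascade solves a fixed point equation, the star equation: on each half of the unit interval, it is a rescaled copy of itself multiplied by a random weight. The basic theory of this equation is due to Kahane and Peyri\`ere \cite{KP} and to Durrett and Liggett \cite{DL}.

Cascades single out one scale ratio and are not stationary. Kahane's multiplicative chaos \cite{Kah} and its log-infinitely divisible variants \cite{BM,BaMu} have neither defect, and they lead to a continuous form of the star equation. To write it, we rescale a measure $\mu$ on $\R^d$ by
\[
S_t\mu(A)=e^{-dt}\mu(e^tA),\qquad t\ge0.
\]

\begin{stareq}
A stationary random measure $M$ on $\R^d$ is $\star$-scale invariant if, for every $t\ge0$, there is a stationary, stochastically continuous field $\omega_t$, independent of $M$, such that
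\begin{equation}\label{star}
M\law e^{\omega_t}\,S_tM .
\end{equation}
\end{stareq}

This is the definition of \cite{RSV}, where the parameter is $\epsilon=e^{-t}$. Allez, Rhodes and Vargas \cite{ARV} solved \eqref{star} for Gaussian weights $\omega_t$. Rhodes, Sohier and Vargas \cite[Theorem 16]{RSV} then treated infinitely divisible weights. They showed that every ``good'' solution with a moment of order $1+\delta$ has the law of $YQ$, where $Q$ is a L\'evy multiplicative chaos and $Y$ is an independent random variable.

Their proof, the only one we know, has four stages. It bounds the Laplace exponent of the weights and the moments of $M$ on small sets. It builds an auxiliary chaos with a piecewise constant rate function. It identifies this chaos with $M$ by adapting the mixing analysis of \cite[Section 5]{ARV}. Finally, it differentiates the law of the weights in the scale parameter.

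In this paper we bypass the first three stages. Iterate \eqref{star} $N$ times and average out all the weights except the first $n$. Lemma \ref{key} bounds the resulting $L^1$ error, uniformly in $N$, by two terms. The first measures the correlation of the weights at distant points. The second involves only the mass that $M\otimes M$ gives to a neighborhood of the diagonal. It is small as soon as $M$ has no atoms, and no rate is needed. Letting $N\to\infty$ and then $n\to\infty$ identifies $M$. For the last stage we use compactness in place of differentiation, which removes one of the hypotheses of \cite{RSV}.

Several ideas come from earlier work. The iteration of \eqref{star}, the ergodic definition of $Y$ and the separate treatment of close and distant pairs of points are those of \cite{ARV,RSV}. Lemma \ref{cancel} is a version of \cite[Lemma 25]{RSV}, and we prove it again by the same method of fractional moments. Junnila and Saksman \cite{JS} used the absence of atoms to dispose of the diagonal in a uniqueness theorem for Gaussian chaos, together with Kahane's convexity inequality. Relation \eqref{cocycle} is a skew convolution equation, and infinite divisibility is known to follow from such equations; see \cite{OR} and \cite[Lemma 1]{RSV}. The averaging in Lemma \ref{equi} is the classical device for bounding a subadditive function.

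Apart from textbook probability, the proof uses only the mean ergodic theorem, in the form \eqref{erg}. Maruyama's representation \eqref{maru} enters only through the definition of the chaos.

\subsection{Notation}

Random measures are Radon measures on $\R^d$. We write $|A|$ for Lebesgue measure, $B_r$ for the closed ball of radius $r$ about $0$, and $C_c^+$ for the nonnegative continuous functions with compact support. We write $h\mu$ for the measure $h(x)\mu(dx)$, and $\mu(f)=\int f\,d\mu$. The law of a random measure $\mu$ is determined by the laws of the variables $\mu(f)$, $f\in C_c^+$. ID stands for infinitely divisible.

Stochastically continuous fields are always taken measurable. Independent objects live on different factors of a product space, so that Fubini's theorem applies. For a stationary field $V$ with $\E[e^{V(0)}]<\infty$, we define the Laplace exponents
\[
\psi_V(x,q)=\ln\E\Bigl[\exp\sum_{j=1}^pq_jV(x_j)\Bigr],\qquad x\in(\R^d)^p,\ q\in\Sigma_p,
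\]
where $\Sigma_p=\{q\in\R^p: q_j>0,\ \sum_jq_j<1\}$. They are finite by H\"older's inequality. Since $\Sigma_p$ is open, they determine the finite-dimensional distributions of $V$.

\section{L\'evy chaos}

We recall the construction of \cite[Section 2]{RSV} for the rate function $g(y)=y$.

\subsection{Generator}

A \emph{generator} is a stationary, stochastically continuous ID field $Z$ on $\R^d$ with $\E[e^{2Z(0)}]<\infty$. By Maruyama's theorem \cite{Mar} (see also \cite[Theorems 2.14 and 3.1]{KS}), every generator has the law of a field
\begin{equation}\label{maru}
b+\int\cos(x\cdot v)\,G(dv)+\int\sin(x\cdot v)\,G'(dv)
+\int\varphi(T_xs)\Bigl[\mathcal N(ds)-\frac{\nu(ds)}{1\vee|\varphi(T_xs)|}\Bigr].
\end{equation}
Here $b\in\R$ and the noises $G,G',\mathcal N$ are independent. The first two are centered Gaussian random measures on $\R^d$ with the same finite symmetric control measure. The third is a Poisson measure on a Borel space, with $\sigma$-finite intensity $\nu$. The flow $(T_x)$ preserves $\nu$, and $\int\varphi^2\wedge1\,d\nu<\infty$.

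\subsection{Limiting procedure}

The \emph{approximating family} $(X_t)_{t\ge0}$ of $Z$ is obtained from \eqref{maru} as follows. Give each noise, and the compensator, an extra coordinate $y$ with control measure $dy/y$. Replace $x$ by $yx$ and $b$ by $bt$, and integrate over $1\le y\le e^t$. Only the law of this family matters here. It starts from $X_0=0$ and has independent increments in $t$, which are stationary and stochastically continuous fields. The exponential formulas for Gaussian and Poisson integrals give
\begin{equation}\label{family}
\psi_{X_t-X_s}(x,q)=\int_s^t\psi_Z(e^ux,q)\,du,\qquad 0\le s\le t.
\end{equation}

The measures $e^{X_n(x)}dx/\E[e^{X_n(0)}]$ form a nonnegative martingale, so they almost surely have a vague limit as $n\to\infty$. This limit is the \emph{L\'evy multiplicative chaos} with generator $Z$ and rate function $g(y)=y$. It is \emph{nondegenerate} if, almost surely, it charges every nonempty open ball.

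\section{Star scale invariant random measures}

\subsection{Uniqueness}

In \cite{RSV} the weights are taken ID, and a solution of \eqref{star} is called \emph{good} if it satisfies the following.

\begin{assumption}\label{good}
\begin{enumerate}
\item[(1)] For every $t>0$, $\E[e^{2\omega_t(0)}]<\infty$.
\item[(2)] For every $t>0$, the function $F_t(x)=\ln\E[e^{\omega_t(x)+\omega_t(0)}]$ satisfies
\[
|F_t(x)|\le C_t\int_{|x|}^\infty\theta(u)\,du,\qquad x\ne0,
\]
where $C_t$ is a constant and $\theta\ge0$ is decreasing, with $\int_1^\infty\theta(u)\ln u\,du<\infty$.
\item[(3)] At some $t_0\ge0$, the finite-dimensional characteristic functions of $\omega_t$ have a derivative in $t$, which is continuous in the space variables.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{main}
Let $M$ be a $\star$-scale invariant random measure on $\R^d$ with $\E[M([0,1]^d)]<\infty$. Suppose that points (1) and (2) of Assumption \ref{good} hold for $t=1$. Then
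\[
M\law YQ,
\]
where $Q$ is a nondegenerate L\'evy multiplicative chaos with rate function $g(y)=y$, and $Y\ge0$ is an integrable random variable independent of $Q$. If $\E[M(B)^{1+\delta}]<\infty$ for some open ball $B$ and some $\delta>0$, then $Y\in L^{1+\delta}$.
\end{theorem}

By stationarity, a moment on one ball gives the same moment on the unit cube. Hence Theorem \ref{main} contains \cite[Theorem 16]{RSV}. The proof is in Appendix \ref{proof}.

\begin{remark}
The existence results of \cite{RSV} use a further condition, their Assumption 2. For $g(y)=y$ it asks that $\sup_{|x|=1}\int_1^\infty|F(ux)|\,du/u<\infty$, where $F(x)=\ln\E[e^{Z(x)+Z(0)}]-2\ln\E[e^{Z(0)}]$. Their uniqueness proof does not establish this condition, and it cannot be added to the conclusion.

Indeed, let $d=1$ and let $Z$ be Gaussian with covariance $F(x)=\sigma^2\cos x$, $0<\sigma<1$, a kernel already considered in \cite{ARV}. The associated chaos solves \eqref{star} with $F_t(x)=\sigma^2\int_{|x|}^{e^t|x|}\cos u\,du/u$. Since $F_t(x)\le\sigma^2(\ln_+(1/|x|)+2)$ and $|F_t(x)|\le2\sigma^2/|x|$, it is square integrable and good. By Lemma \ref{cancel} it determines the functions $F_t$, hence $F$. But $\int_1^\infty|\cos u|\,du/u=\infty$.
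\end{remark}

\subsection{Open problem}

It is conjectured in \cite{RSV} that a moment of order $1+\delta$ makes all of Assumption \ref{good} unnecessary. Theorem \ref{main} removes point (3), but we do not settle the rest. Point (2) is used only through the bound \eqref{tail}, and point (1) only to give the generator its second exponential moment.

\appendix
\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Setting}

Let $\lambda=\E[M([0,1]^d)]$. If $\lambda=0$, take $Y=0$ and let $Q$ be Lebesgue measure. From now on $\lambda>0$.

Call a field $V$ \emph{normalized} if it is stationary, stochastically continuous and $\E[e^{V(0)}]=1$. Both $M$ and $S_tM$ have mean measure $\lambda\,dx$, so taking expectations in \eqref{star} shows that each $\omega_t$ is normalized. For normalized $V$, Scheff\'e's lemma gives
\[
w_V(r):=\sup_{|x|\le r}\E\bigl|e^{V(x)}-e^{V(0)}\bigr|\longrightarrow0\qquad\text{as }r\to0.
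\]
Let $\mu$ be a stationary random measure with mean $\lambda\,dx$, independent of $V$, and let $f\in C_c^+$. Partition $\R^d$ into cubes $I$ of side $r$ with centers $z_I$. Then
\begin{equation}\label{riemann}
\E\Bigl|\int fe^V\,d\mu-\sum_If(z_I)e^{V(z_I)}\mu(I)\Bigr|
\le\lambda\sum_I\int_I\E\bigl|f(x)e^{V(x)}-f(z_I)e^{V(z_I)}\bigr|\,dx .
\end{equation}
The right-hand side does not depend on $\mu$ and tends to $0$ with $r$. In particular, joint laws of such integrals depend on the fields only through their finite-dimensional distributions.

Let $\mathcal I$ be the $\sigma$-field of translation invariant events of $M$, and set
\[
Y=\E\bigl[M([0,1]^d)\,\big|\,\mathcal I\bigr].
\]
Then $\E[Y]=\lambda$, and Jensen's inequality gives the last assertion of the theorem. The mean ergodic theorem for stationary random measures with a first moment (\cite{NZ}, \cite[Corollary 10.19]{Kal}) states that $T^{-d}M([0,T]^d)\to Y$ in $L^1$ as $T\to\infty$. As $Y$ is translation invariant, for every cube $I$ we get
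\begin{equation}\label{erg}
S_NM(I)\longrightarrow Y|I|\quad\text{in }L^1\qquad\text{as }N\to\infty.
\end{equation}

\begin{lemma}\label{ergodic}
\begin{enumerate}
\item[(i)] If $V$ is normalized and independent of $M$, and $f\in C_c^+$, then $\int fe^V\,dS_NM\to Y\int fe^V\,dx$ in $L^1$.
\item[(ii)] For any cubes $I_1,\dots,I_p$, we have $\P(M(I_j)>0\text{ for all }j)\ge\P(Y>0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{riemann} to $\mu=S_NM$ and to $\mu=Y\,dx$. For fixed $r$, the two Riemann sums have finitely many terms, and their difference tends to $0$ in $L^1$ by \eqref{erg} and independence.

(ii) The measures $e^{\omega_N}S_NM$ and $S_NM$ have the same null sets. By \eqref{star}, the probability in question therefore equals $\P(S_NM(I_j)>0\text{ for all }j)$ for every $N$. Let $N\to\infty$ and use \eqref{erg}.
\end{proof}

Let $\xi_0,\xi_1,\dots$ be independent copies of $\omega_1$, independent of $M$. Define
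\[
V_n(x)=\sum_{k=0}^{n-1}\xi_k(e^kx),\qquad M_n=e^{V_n}S_nM,\qquad Q_n=e^{V_n(x)}\,dx .
\]
The fields $V_n$ are normalized. The scaling operators satisfy
\begin{equation}\label{comm}
S_t(h\,S_s\mu)=h(e^t\cdot)\,S_{t+s}\mu .
\end{equation}
Hence $M_{n+1}=e^{V_n}S_n(e^{\xi_n}S_1M)$, and by induction $M_n\law M$ for all $n$. Let $Q$ be the almost sure vague limit of the martingale $(Q_n)$. It is independent of $Y$. We first show that $M\law YQ$, and then that $Q$ has the law of a L\'evy multiplicative chaos.

\subsection{$M$ is a multiplicative chaos}

\begin{lemma}\label{atoms}
Almost surely, $M$ has no atoms.
\end{lemma}

\begin{proof}
For $u\in\R$, let $A(u)=\E\sum_xM(\{x\})^{1+iu}$, the sum running over the atoms in $[0,1)^d$. By dominated convergence, $A$ is continuous. Passing from $M$ to $S_1M$ multiplies the masses of the atoms by $e^{-d}$ and the volume of the window by $e^d$. By stationarity, it multiplies $A(u)$ by $e^{-idu}$. With $\omega=\omega_1(0)$, equation \eqref{star} thus gives
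\[
A(u)=A(u)\,\E\bigl[e^{\omega}e^{iu(\omega-d)}\bigr].
\]
Suppose that $A(0)>0$. Then $A(u)\ne0$ for all small $u$. Taking real parts and using $\E[e^\omega]=1$, we get $\E[e^\omega(1-\cos(u(\omega-d)))]=0$ for these $u$. The choice $u=1/k$ shows that $\omega-d\in2\pi k\mathbb Z$ almost surely, for all large integers $k$. So $\omega=d$ almost surely, which contradicts $\E[e^\omega]=1$.
\end{proof}

For a finite measure $\mu$ and $r>0$, set
\[
D_r(\mu)=\Bigl(\iint_{|x-y|\le r}\mu(dx)\mu(dy)\Bigr)^{1/2}\le\mu(\R^d).
\]
If $\mu$ has no atoms, then $D_r(\mu)\to0$ as $r\to0$. The next inequality is the heart of the proof.

\begin{lemma}\label{key}
Let $\mu$ be a deterministic measure of total mass $m<\infty$, and let $r>0$, $\eta\ge0$. Let $W\ge0$ be a measurable field with $\E[W(x)]=1$ for all $x$, and $\E[W(x)W(y)]\le1+\eta$ whenever $|x-y|>r$. Then
\[
\E\Bigl|\int W\,d\mu-m\Bigr|\le2\sqrt{m\bigl(\eta m+2\,\E[D_r(W\mu)]\bigr)} .
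\]
\end{lemma}

\begin{proof}
Put $T=\int W\,d\mu$, $D=D_r(W\mu)$ and
\[
U=\Bigl(\iint_{|x-y|>r}W(x)W(y)\,\mu(dx)\mu(dy)\Bigr)^{1/2}.
\]
Since $T^2=U^2+D^2$, we have $T-D\le U\le T$. Thus $\E[U]\ge m-\E[D]$, while $\E[U^2]\le(1+\eta)m^2$ by hypothesis. Expanding the square,
\[
\E[(U-m)^2]\le\eta m^2+2m\,\E[D].
\]
Finally, $\E[T]=m$, so that $\E|T-m|=2\E[(m-T)_+]\le2\E[(m-U)_+]\le2\|U-m\|_2$.
\end{proof}

\begin{proposition}\label{chaos}
We have $M\law YQ$. Moreover, $Q$ almost surely charges every nonempty open ball.
\end{proposition}

\begin{proof}
If $u\ge R\ge e$, there are at most $\ln u$ integers $k\ge0$ with $e^kR\le u$. Point (2) of Assumption~\ref{good} therefore gives
\begin{equation}\label{tail}
\sum_{k\ge0}|F_1(e^kx)|\le C_1\int_R^\infty\theta(u)\ln u\,du,\qquad|x|\ge R\ge e .
\end{equation}
Let $2\le n\le N$, $r_n=e^{-n/2}$ and $W=e^{V_N-V_n}$. For $|x-y|>r_n$, the bound \eqref{tail} with $R=e^{n/2}$ yields
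\[
\E[W(x)W(y)]=\exp\sum_{k=n}^{N-1}F_1\bigl(e^k(x-y)\bigr)\le1+\eta_n,
\]
where $\eta_n$ does not depend on $N$ and $\eta_n\to0$.

Fix $f\in C_c^+$ and put $c=\lambda\int f\,dx$. Conditionally on $M,\xi_0,\dots,\xi_{n-1}$, apply Lemma \ref{key} to $W$ and $\mu=fe^{V_n}S_NM$. The total mass of $\mu$ has mean $c$, and $W\mu=fM_N$ has the law of $fM$. Taking expectations and using the Cauchy--Schwarz inequality, we obtain
\[
\E\Bigl|M_N(f)-\int fe^{V_n}\,dS_NM\Bigr|\le\kappa_n:=2\sqrt{c\bigl(\eta_nc+2\,\E[D_{r_n}(fM)]\bigr)} .
\]
By Lemma \ref{atoms} and dominated convergence, $\kappa_n\to0$. Since $\kappa_n$ does not depend on $N$, Lemma \ref{ergodic}(i) gives
\[
\limsup_{N\to\infty}\E\bigl|M_N(f)-YQ_n(f)\bigr|\le\kappa_n .
\]
As $Q_n(f)\to Q(f)$ almost surely, it follows that $M_N(f)\to YQ(f)$ in probability. But $M_N(f)\law M(f)$ for every $N$. Hence $M\law YQ$.

For a cube $I$, Lemma \ref{ergodic}(ii) now gives
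\[
\P(Y>0)\,\P(Q(I)>0)=\P(M(I)>0)\ge\P(Y>0)>0 .
\]
So $Q(I)>0$ almost surely, and this holds simultaneously for all cubes with rational vertices.
\end{proof}

\subsection{Structure of the chaos}

It remains to produce a generator. We first check that $M$ determines its weights.

\begin{lemma}\label{cancel}
Let $t\ge0$. If $V$ is normalized, independent of $M$, and $M\law e^VS_tM$, then $V\law\omega_t$.
\end{lemma}

\begin{proof}
Fix $x\in(\R^d)^p$ and $q\in\Sigma_p$. Let $I_j$ be the cube of diameter $r$ centered at $x_j$, and put $\Pi_r(\mu)=\prod_j\mu(I_j)^{q_j}$. Take a deterministic Radon measure $\mu$ with $\Pi_r(\mu)>0$. The variables
\[
\alpha_j=\frac1{\mu(I_j)}\int_{I_j}e^V\,d\mu,\qquad\beta_j=e^{V(x_j)}
\]
have mean $1$, and $\E|\alpha_j-\beta_j|\le w_V(r)$. In $\E[\prod_j\alpha_j^{q_j}]$, replace the $\alpha_j$ by the $\beta_j$ one at a time. By $|\alpha_j^{q_j}-\beta_j^{q_j}|\le|\alpha_j-\beta_j|^{q_j}$ and H\"older's inequality, the $j$th replacement costs at most $w_V(r)^{q_j}$. Hence
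\[
\bigl|\E[\Pi_r(e^V\mu)]-e^{\psi_V(x,q)}\Pi_r(\mu)\bigr|\le\Pi_r(\mu)\sum_jw_V(r)^{q_j},
\]
and this also holds when $\Pi_r(\mu)=0$. Now average over $\mu=S_tM$. The number $\E[\Pi_r(S_tM)]$ is finite by H\"older's inequality, and positive by Lemma \ref{ergodic}(ii) for the cubes $e^tI_j$. Dividing by it, we find
\[
e^{\psi_V(x,q)}=\lim_{r\to0}\frac{\E[\Pi_r(M)]}{\E[\Pi_r(S_tM)]} .
\]
The right-hand side is the same for $V$ and for $\omega_t$.
\end{proof}

Fix $n\ge1$ and let $\zeta_0,\zeta_1,\dots$ be independent copies of $\omega_{1/n}$. Iterating \eqref{star} by means of \eqref{comm} and applying Lemma \ref{cancel}, we get
\begin{equation}\label{cocycle}
\omega_{l/n}\law\sum_{k=0}^{l-1}\zeta_k(e^{k/n}\,\cdot),\qquad l\ge1 .
\end{equation}
Our approximate generator is the sum for $l=n$ with the dilations left out:
\[
Z_n=\zeta_0+\dots+\zeta_{n-1}.
\]
It is normalized, and $\psi_{Z_n}=n\psi_{\omega_{1/n}}$. Dilations fix the origin, so $Z_n(0)\law\omega_1(0)$ for every $n$.

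\begin{lemma}\label{equi}
As $x\to0$, $Z_n(x)-Z_n(0)\to0$ in probability, uniformly in $n$.
\end{lemma}

\begin{proof}
Put
\[
h_t(x)=-\ln\E\bigl[e^{(\omega_t(x)+\omega_t(0))/2}\bigr],\qquad
\rho_n(x)=\bigl\|e^{Z_n(x)/2}-e^{Z_n(0)/2}\bigr\|_2 .
\]
The function $h_t$ is nonnegative and continuous, with $h_t(0)=0$. We have $\rho_n^2=2(1-e^{-nh_{1/n}})\le2nh_{1/n}$. Moreover, $h_1(x)=\sum_{k<n}h_{1/n}(e^{k/n}x)$ by \eqref{cocycle}. Integrating over $B_r$ and changing variables in each term,
\[
\int_{B_r}h_1\ge ne^{-d}\int_{B_r}h_{1/n}\ge\frac{e^{-d}}2\int_{B_r}\rho_n^2 .
\]
By stationarity, $\rho_n(x)\le\rho_n(y)+\rho_n(x-y)$. For $|x|\le r$, square this inequality and average over $y\in B_r$:
\[
\rho_n(x)^2\le\frac4{|B_r|}\int_{B_{2r}}\rho_n^2\le8(2e)^d\sup_{B_{2r}}h_1 .
\]
The bound does not depend on $n$ and tends to $0$ with $r$. Dividing $e^{Z_n(x)/2}-e^{Z_n(0)/2}$ by $e^{Z_n(0)/2}$, a positive variable whose law does not depend on $n$, proves the lemma.
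\end{proof}

\begin{proposition}\label{gen}
There is a generator $Z$ such that, for all $p\ge1$, $x\in(\R^d)^p$ and $q\in\Sigma_p$,
\[
\psi_{\omega_1}(x,q)=\int_0^1\psi_Z(e^ux,q)\,du .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{equi} and the fixed law of $Z_n(0)$, the functions
\[
(x,v)\in(\R^d)^p\times\R^p\longmapsto\E\Bigl[\exp\Bigl(i\sum_jv_jZ_n(x_j)\Bigr)\Bigr]
\]
are equicontinuous on compact sets. Let $n$ run through the factorials. By the Arzel\`a--Ascoli theorem and a diagonal extraction, these functions converge locally uniformly along a subsequence, for every $p$. The limits are continuous. By the theorems of L\'evy and Kolmogorov, they are the characteristic functions of a field $Z$. This field is stationary and stochastically continuous, and $Z(0)\law\omega_1(0)$. In particular $\E[e^{2Z(0)}]<\infty$.

The field $Z$ is ID. Indeed, fix $m\ge1$. For large $n$ in our subsequence, $m$ divides $n$, so $Z_n$ is a sum of $m$ i.i.d.\ stationary fields. By \eqref{cocycle}, their value at $0$ has the law of $\omega_{1/m}(0)$. Their finite-dimensional distributions are therefore tight, and any limit point is an $m$th convolution root of the corresponding distribution of $Z$. Thus $Z$ is a generator.

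Let $q\in\Sigma_p$ and $x^n\to x$. The locally uniform convergence shows that $(Z_n(x_j^n))_j\to(Z(x_j))_j$ in law. By H\"older's inequality, the variables $\exp\sum_jq_jZ_n(x_j^n)$ are bounded in $L^s$, with $s=1/\sum_jq_j>1$. Hence $\psi_{Z_n}(x^n,q)\to\psi_Z(x,q)$. As the sequence $x^n\to x$ was arbitrary, $\psi_Z(\cdot,q)$ is continuous and $\psi_{Z_n}(\cdot,q)$ converges to it locally uniformly. Finally, \eqref{cocycle} with $l=n$ reads
\[
\psi_{\omega_1}(x,q)=\frac1n\sum_{k=0}^{n-1}\psi_{Z_n}(e^{k/n}x,q),
\]
and the right-hand side tends to $\int_0^1\psi_Z(e^ux,q)\,du$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $(X_t)$ be the approximating family of $Z$. By Proposition \ref{gen} and \eqref{family},
\[
\psi_{V_{k+1}-V_k}(x,q)=\psi_{\omega_1}(e^kx,q)=\int_k^{k+1}\psi_Z(e^ux,q)\,du=\psi_{X_{k+1}-X_k}(x,q).
\]
Both $(V_n)$ and $(X_n)$ start from $0$ and have independent increments, so they have the same finite-dimensional distributions. In particular $\E[e^{X_n(0)}]=1$. By the observation following \eqref{riemann}, the sequences $(Q_n)$ and $(e^{X_n(x)}dx)$ have the same law, and so do their limits. Thus $Q$ has the law of the L\'evy multiplicative chaos with generator $Z$ and rate function $g(y)=y$. It is independent of $Y$, and Proposition \ref{chaos} shows that it is nondegenerate and that $M\law YQ$.
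\end{proof}

\end{document}
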